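\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Nonuniqueness on Anderson's manifold]{A short proof of nonuniqueness for the Navier-Stokes equations on Anderson's manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lichtenfelz proved that Anderson's negatively curved three-manifold carries an infinite-dimensional space of harmonic vector fields in $W^{1,2}\cap W^{1,4}$, and deduced that Leray-Hopf solutions of the Navier-Stokes equations with the Hodge Laplacian are not unique there. We give a short, self-contained proof of both statements. The fields are gradients of explicit series, and all of their Sobolev bounds come from one pointwise estimate.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper gives an elementary proof of the theorem of Lichtenfelz \cite{Li} that the Navier-Stokes equations are ill-posed on the manifold $(M^3,g)$ introduced by Anderson \cite{And}. We first recall the problem and the earlier work on it.

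On a complete Riemannian manifold, with vector fields and $1$-forms identified by the metric, consider the Cauchy problem
\begin{equation}\label{NS}
\begin{cases}
\partial_t u+\nabla_u u+\nu\Delta_H u+\nabla p=0, & \\
\operatorname{div}u=0, & \\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
where $\nu>0$ and $\Delta_H=dd^*+d^*d$ is the Hodge Laplacian. A solution is of \emph{Leray-Hopf type} if it belongs to $L^\infty([0,\infty),L^2)\cap L^2([0,\infty),\dot H^1)$, attains $u_0$ in $L^2$, and satisfies
\begin{equation}\label{energy}
\|u(t)\|_{L^2}^2+4\int_0^t\|\operatorname{Def}u(s)\|_{L^2}^2\,ds\le\|u_0\|_{L^2}^2
\end{equation}
for all $t\geq 0$. Here $\operatorname{Def}u$ is the symmetric part of $\nabla u$. The constant $4$ is the one used in \cite{Li}; it plays no role below, and neither does the sign convention for $\Delta_H$.

In the Euclidean plane such solutions are unique. Chan and Czubak \cite{CC} found that uniqueness fails on the hyperbolic plane. Their solutions have the form $e^{-\lambda t}\nabla\phi$, where $\phi$ is a harmonic function whose gradient and Hessian are square integrable. Khesin and Misio{\l}ek \cite{KM} traced the phenomenon to the presence of $L^2$ harmonic $1$-forms, and observed that by a theorem of Dodziuk \cite{Dod} it cannot be reproduced on hyperbolic $3$-space.

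Anderson's manifold does carry such forms. It depends on a parameter $a>1$, and it is $\mathbb R^3$ with the metric given in cylindrical coordinates by
\begin{equation}\label{metric}
g=d\rho^2+\cosh^2(a\rho)\,dz^2+\sinh^2(\rho)\,d\theta^2 .
\end{equation}
The following two theorems contain Theorems 1.2 and 1.3 of \cite{Li}, where the details are given for $a=2$ and the exponents $q=2,4$.

\begin{theorem}\label{thm_1}
Let $a>1$. For each $k\in(0,1)$ there is a smooth harmonic function $\phi_k$ on $(M^3,g)$ which equals $\sin(kz)/z$ on the axis $\rho=0$ and satisfies
\begin{equation}\label{decay}
|\nabla\phi_k|+|\nabla^2\phi_k|\le\frac{C(a,k)}{(1+|z|)\cosh(a\rho)} .
\end{equation}
The harmonic vector fields $\nabla\phi_k$ are linearly independent and belong to $W^{1,q}(TM)$ for every $q>1+1/a$. In particular, the harmonic vector fields in $W^{1,2}(TM)\cap W^{1,4}(TM)$ form a space of infinite dimension.
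\end{theorem}

\begin{theorem}\label{thm_2}
Let $u_0$ be any nonzero finite linear combination of the fields $\nabla\phi_k$. Then \eqref{NS} has a continuum of distinct smooth Leray-Hopf solutions on $(M^3,g)$ with initial condition $u_0$.
\end{theorem}

The proof in \cite{Li} starts from Anderson's solution of a singular mixed boundary value problem on a strip, together with the derivative bounds that come from his method. It then constructs a sharper supersolution, transfers the bounds to a half disk by a conformal map, and estimates the Hessian there. One could shorten this by applying uniform elliptic estimates to Anderson's $L^2$ forms; see \cite[Proposition 3.4]{HY} for an estimate of this kind. That route still rests on Anderson's existence theorem.

We use neither that theorem nor any elliptic estimate. We prescribe a function $h(z)$ on the axis, instead of at infinity, and extend it by a series
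\[
\phi(\rho,z)=\sum_{n\geq0}(-1)^n h^{(2n)}(z)\,w_n(\rho).
\]
In Euclidean space $w_n=(\rho/2)^{2n}/(n!)^2$, and this is the classical radial expansion of an axisymmetric potential used in electron optics (see \cite{Gl}). In general the $w_n$ are the iterated integrals familiar from Sturm-Liouville theory (see \cite{KP}). The point of this paper is that, for the metric \eqref{metric}, they all lie between $0$ and $1$ and their first two derivatives decay like $1/\cosh(a\rho)$, uniformly in $n$. Convergence and decay then follow by summing a geometric series.

Apart from calculus, we need only Weyl's lemma (see \cite[Chapter 6]{Fo}): a continuous function $\phi$ on a Riemannian manifold with $\int\phi\,\Delta\psi\,dV=0$ for all $\psi\in C_c^\infty$ is smooth and harmonic. The passage from Theorem \ref{thm_1} to Theorem \ref{thm_2} is the argument of \cite{CC}, which we include for completeness.

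Section \ref{sec:2} describes the manifold and constructs the functions $\phi_k$. Section \ref{sec:3} contains the Sobolev estimates and finishes the proofs of both theorems.

\section{The construction of harmonic functions on $(M^3,g)$}
\label{sec:2}

In \cite{And, Li}, the manifold is the warped product $H\times_f S^1$, completed along its axis. Here $H$ is a half of the hyperbolic plane of curvature $-a^2$, bounded by a geodesic $L$, and $f=\sinh\rho$, where $\rho$ is the distance to $L$. If $z$ denotes arclength along $L$, the metric of $H$ in Fermi coordinates is $d\rho^2+\cosh^2(a\rho)\,dz^2$. This gives \eqref{metric}. The metric is smooth across the axis, because $d\rho^2+\sinh^2(\rho)\,d\theta^2$ is the hyperbolic plane in polar coordinates and $\cosh(a\rho)$ is a smooth function on that plane.

Write
\[
A=\cosh(a\rho),\qquad B=\sinh\rho,
\]
so that $dV=AB\,d\rho\,dz\,d\theta$, $0\le A'/A\le a$ and $B'/B=\coth\rho$. For a function $\phi(\rho,z)$ and $\rho>0$, the Laplace-Beltrami operator is
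\begin{equation}\label{laplacian}
\Delta\phi=\frac{1}{AB}\,(AB\,\phi_\rho)_\rho+\frac{\phi_{zz}}{A^2}.
\end{equation}
Define functions $w_n$ on $[0,\infty)$ by
\begin{equation}\label{def_w}
w_0=1,\qquad w_{n+1}(0)=0,\qquad w_{n+1}'(\rho)=\frac{1}{A(\rho)B(\rho)}\int_0^\rho\frac{B(s)}{A(s)}\,w_n(s)\,ds .
\end{equation}
They are chosen so that
\begin{equation}\label{ode_w}
\frac{1}{AB}\,(AB\,w_{n+1}')'=\frac{w_n}{A^2}.
\end{equation}

\begin{lem}\label{lem_w}
The functions $w_n$ are well defined and continuous, and for all $n\ge0$ and $\rho>0$,
\[
0\le w_n\le1,\qquad 0\le w_n'\le\frac{\tanh\rho}{A},\qquad |w_n''|\le\frac{a+2}{A}.
\]
\end{lem}

\begin{proof}
This is clear for $n=0$. Suppose that $0\le w_n\le 1$. Since $A\ge1$, the integral in \eqref{def_w} lies between $0$ and
\[
\int_0^\rho\sinh s\,ds=\cosh\rho-1\le\cosh\rho-\frac1{\cosh\rho}=B\tanh\rho .
\]
Hence $0\le w_{n+1}'\le(\tanh\rho)/A$. Since $A\ge\cosh\rho$, it follows that
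\[
0\le w_{n+1}\le\int_0^\infty\frac{\sinh s}{\cosh^2s}\,ds=1 .
\]
Finally, \eqref{ode_w} says that $w_{n+1}''=w_n/A^2-(A'/A+\coth\rho)\,w_{n+1}'$, and the right side is at most $(1+a+1)/A$ in absolute value.
\end{proof}

Now fix $k\in(0,1)$ and let
\[
h(z)=\frac{\sin(kz)}{z}=\frac12\int_{-k}^{k}e^{i\xi z}\,d\xi .
\]
Differentiation under the integral gives $|h^{(n)}|\le k^{n+1}/(n+1)$. Differentiating $zh=\sin(kz)$ gives $zh^{(n)}=(\sin kz)^{(n)}-nh^{(n-1)}$, and hence $|zh^{(n)}|\le2k^n$. Therefore
\begin{equation}\label{bound_h}
|h^{(n)}(z)|\le\frac{3k^n}{1+|z|},\qquad\sum_{n\ge0}|h^{(n)}(z)|\le\eta(z):=\frac{3}{(1-k)(1+|z|)} .
\end{equation}

\begin{lem}\label{lem_phi}
The series
\begin{equation}\label{series}
\phi=\phi_k=\sum_{n\ge0}(-1)^n h^{(2n)}(z)\,w_n(\rho)
\end{equation}
defines a smooth harmonic function on $M$, equal to $h$ on the axis. For $\rho>0$,
\begin{equation}\label{bound_phi}
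|\phi|,\ |\phi_z|,\ |\phi_{zz}|\le\eta,\qquad
|\phi_\rho|,\ |\phi_{\rho z}|\le\frac{\eta\tanh\rho}{A},\qquad
|\phi_{\rho\rho}|\le\frac{(a+2)\,\eta}{A}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem_w} and \eqref{bound_h}, the series and its termwise partial derivatives of order at most two converge uniformly, and their sums satisfy \eqref{bound_phi}. Thus $\phi$ is continuous on $M$ and $C^2$ off the axis. It equals $h$ on the axis because $w_n(0)=0$ for $n\geq1$. By \eqref{ode_w},
\[
\frac{1}{AB}\,(AB\,\phi_\rho)_\rho=\sum_{n\ge1}(-1)^nh^{(2n)}\,\frac{w_{n-1}}{A^2}=-\frac{\phi_{zz}}{A^2},
\]
so $\Delta\phi=0$ off the axis.

To cross the axis, let $\psi\in C_c^\infty(M)$. Green's identity gives
\[
\int_{\rho>\varepsilon}\phi\,\Delta\psi\,dV=\int_{\rho=\varepsilon}(\psi\,\phi_\rho-\phi\,\psi_\rho)\,dS .
\]
The integrand on the right is bounded, by \eqref{bound_phi}, and its support has area $O(\varepsilon)$. Letting $\varepsilon\to0$, we obtain $\int_M\phi\,\Delta\psi\,dV=0$, and Weyl's lemma applies.
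\end{proof}

\section{Sobolev estimates and nonuniqueness}
\label{sec:3}

\subsubsection*{Proof of Theorem \ref{thm_1}}
Let $\phi=\phi_k$. The field $\nabla\phi$ is harmonic, since $d(d\phi)=0$ and $d^*d\phi=-\Delta\phi=0$. The nonzero Christoffel symbols of \eqref{metric} are, up to symmetry,
\[
\Gamma^\rho_{zz}=-AA',\qquad\Gamma^\rho_{\theta\theta}=-BB',\qquad\Gamma^z_{\rho z}=A'/A,\qquad\Gamma^\theta_{\rho\theta}=B'/B .
\]
In the orthonormal frame $\partial_\rho,\ A^{-1}\partial_z,\ B^{-1}\partial_\theta$, we therefore have $\nabla\phi=(\phi_\rho,\ \phi_z/A,\ 0)$ and
\[
\nabla^2\phi=
\begin{pmatrix}
\phi_{\rho\rho} & \dfrac{\phi_{\rho z}}{A}-\dfrac{A'\phi_z}{A^2} & 0\\[3mm]
\dfrac{\phi_{\rho z}}{A}-\dfrac{A'\phi_z}{A^2} & \dfrac{\phi_{zz}}{A^2}+\dfrac{A'\phi_\rho}{A} & 0\\[3mm]
0 & 0 & \phi_\rho\coth\rho
\end{pmatrix}.
\]
By \eqref{bound_phi}, every entry of $\nabla\phi$ and $\nabla^2\phi$ is at most $(a+2)\eta/A$ in absolute value. This proves \eqref{decay} off the axis, and hence everywhere by continuity. Integrating,
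\[
\int_M\big(|\nabla\phi|+|\nabla^2\phi|\big)^q\,dV\le 2\pi\,C(a,k)^q\int_{\mathbb R}\frac{dz}{(1+|z|)^q}\int_0^\infty\frac{\sinh\rho}{\cosh^{q-1}(a\rho)}\,d\rho .
\]
The right side is finite when $a(q-1)>1$, that is, when $q>1+1/a$. Since $a>1$, this range includes $q=2$ and $q=4$.

Finally, suppose that $\sum_jc_j\nabla\phi_{k_j}=0$ for finitely many distinct $k_j$. Then $\sum_jc_j\phi_{k_j}$ is constant. On the axis it equals $\sum_jc_j\sin(k_jz)/z$, which tends to $0$ as $z\to\infty$, so the constant is $0$. Sines with distinct positive frequencies are linearly independent, so all $c_j$ vanish. \qed

\subsubsection*{Proof of Theorem \ref{thm_2}}
By Theorem \ref{thm_1}, $u_0=\nabla\phi$ for a smooth harmonic function $\phi$, and the numbers
\[
E=\|u_0\|_{L^2}^2>0,\qquad D=\|\nabla u_0\|_{L^2}^2=\|\operatorname{Def}u_0\|_{L^2}^2
\]
are finite. We have $\operatorname{div}u_0=0$ and $\Delta_Hu_0=0$. The symmetry of the Hessian gives $\nabla_{u_0}u_0=\frac12\nabla|u_0|^2$. Consequently, for every $\lambda>0$, the pair
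\[
u=e^{-\lambda t}u_0,\qquad p=\lambda e^{-\lambda t}\phi-\tfrac12e^{-2\lambda t}|u_0|^2
\]
is a smooth solution of \eqref{NS}. The velocity $u$ is continuous in time with values in $L^2$, belongs to $L^\infty([0,\infty),L^2)\cap L^2([0,\infty),\dot H^1)$, and satisfies
\[
\|u(t)\|_{L^2}^2+4\int_0^t\|\operatorname{Def}u(s)\|_{L^2}^2\,ds=E-\Big(E-\frac{2D}{\lambda}\Big)\big(1-e^{-2\lambda t}\big).
\]
Thus \eqref{energy} holds for every $\lambda>2D/E$. Different values of $\lambda$ give different solutions with the same initial condition. \qed

\end{document}
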